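\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\stK}{\mathfrak{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}^{\otimes}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\RD}{\mathrm{D}'}
\newcommand{\Derb}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\step}[1]{\smallskip\noindent#1}

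\begin{document}

\title{Thickening kernels, doubling and the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Petit and Schapira, a monoidal presheaf given on an interval containing $0$ extends, in an essentially unique way, to $(\R_{\geq0},+)$ or to $(\R,+)$. We prove this theorem by means of one explicit functor, $K_a\mapsto K_{a/2}\otimes K_{a/2}$, which doubles the interval and is quasi-inverse to restriction. The half-line and the line are treated together.

We also give a short proof of their comparison theorem: on a complete Riemannian manifold with positive convexity radius, the bi-thickening kernel of the distance is that of the geodesic flow. The kernel of the flow is computed directly, with no microlocal study at time $0$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The purpose of this note is to simplify the proof of the extension theorem on which the paper~\cite{PS23} of F.~Petit and P.~Schapira rests, and then that of the comparison theorem with which it ends.

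The interleaving distance goes back to~\cite{CCGGO09}. It was defined for derived sheaves on a normed vector space in~\cite{KS18}, and categorical settings for it may be found in~\cite{SMS18,MN26}. In~\cite{PS23} it is attached to a \emph{thickening kernel} on a space $X$, that is, to a monoidal presheaf on $(\R_{\geq0},+)$ with values in the category of kernels on $X$. When the presheaf is defined on $(\R,+)$, one speaks of a \emph{bi-thickening kernel}. In practice such a presheaf is known explicitly only near $0$.

\medskip\noindent
(1) The extension theorem (Theorem~\ref{th:ext}) says that this is enough: restriction to $[0,\alpha]$, or to $[-\alpha,\alpha]$, is an equivalence of categories. The only proof we know of is that of~\cite[\S1.2]{PS23}. There one divides $a$ by $\lambda=\alpha/2$ and takes $K_\lambda^{\otimes n}\otimes K_{r}$ as the value at $a=n\lambda+r$. The restriction morphisms are then defined case by case and the products by iterated transpositions. The axioms for these data, and the gluing of the two half-lines, are left to the reader.

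We use instead the formula $K_a=K_{a/2}\otimes K_{a/2}$. It is functorial in $a$, so that restriction morphisms need no discussion, and it does not depend on the sign of $a$. Associativity comes down to the fact that two disjoint transpositions commute. Existence and uniqueness are obtained from the same isomorphism.

The model is the classical extension of a local one-parameter group by $g(a)=g(a/2)^2$. The product on the double is the usual one on a tensor product of algebras in the presence of a distributive law or a braiding~\cite{Be69,JS93}. The transposition which serves here as a braiding already occurs in~\cite{PS23}.

\medskip\noindent
(2) The comparison theorem (Theorem~\ref{th:comp}) involves the kernel $K^h$ attached by~\cite{GKS12} to the geodesic flow. In~\cite[\S\S2.2, 3.2, 3.3]{PS23}, a candidate $K^d$ is built from the distance, on the pattern of~\cite[Exa.~3.10]{GKS12}, and one checks that it has the right micro-support. The delicate point is the time $t=0$, where the operation $\widehat+$, localized categories and the Fourier--Sato transform are used. A separate geometric lemma, due to S.~Guillermou, gives the invertibility of small thickenings. T.~Arai~\cite{Ar25} computes $K^h$ for all times on spheres and complex projective spaces, again by checking the micro-support of a candidate, glued along generators of Ext groups of rank one.

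We argue in the opposite direction and start from $K^h$. For small time, this sheaf is locally constant on three pieces cut out by the light cone. Its direct image along one factor $X$ does not depend on time, an observation of the kind made in~\cite[\S1.4]{GKS12}. This direct image determines $K^h$ on each piece, determines the gluing, and normalizes the monoidal structure. Guillermou's lemma becomes a corollary.

\medskip
No result of~\cite{PS23} is used below. We do not revisit its stability and Lipschitz theorems, nor its study of non-Riemannian metric spaces.

\section{Monoidal presheaves}

\subsection{Definitions}

Let $(\shc,\otimes,\mathbf 1)$ be a monoidal category. Up to a monoidal equivalence, which does not affect our statements, we may assume that $\shc$ is strict (see~\cite[Ch.~XI.5]{Ka95}). Composition of morphisms is written by juxtaposition.

Let $M$ be $\R_{\geq0}$ or $\R$. In this section, $I$ is either $M$ or $M\cap[-\alpha,\alpha]$ for some $\alpha>0$.

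\begin{definition}[{\cite[\S1.2]{PS23}}]\label{def:psh}
A \emph{monoidal presheaf} on $I$ consists of a presheaf $a\mapsto K_a\in\shc$ on the ordered set $I$, with restrictions $\rho_{a,b}\colon K_b\to K_a$ for $a\leq b$, and of isomorphisms
\[
\phi_0\colon\mathbf 1\isoto K_0,\qquad \phi(a,b)\colon K_a\otimes K_b\isoto K_{a+b}\quad(a,b,a+b\in I).
\]
The following identities are required whenever their terms are defined:
\begin{align}
&\phi(a,b)\,(\rho_{a,a'}\otimes\rho_{b,b'})=\rho_{a+b,a'+b'}\,\phi(a',b'),\tag{N}\\
&\phi(a+b,c)\,(\phi(a,b)\otimes\id)=\phi(a,b+c)\,(\id\otimes\phi(b,c)),\tag{A}\\
&\phi(0,a)\,(\phi_0\otimes\id)=\id=\phi(a,0)\,(\id\otimes\phi_0).\tag{U}
\end{align}
A morphism of monoidal presheaves is a morphism of presheaves commuting with the $\phi(a,b)$. We get a category $\Fun(I^\op,\shc)$.
\end{definition}

One may also ask morphisms to commute with $\phi_0$. The proofs below are valid for both conventions.

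We say that a non-empty word $w=(a_1,\dots,a_n)$ of real numbers is \emph{$I$-short} if the sum of every subfamily of its letters belongs to $I$. This property is preserved when one permutes the letters or replaces two of them by their sum. Note that $\phi(a,b)$ is defined exactly when $(a,b)$ is $I$-short.

Denote by $\shp(I)$ the category defined like $\Fun(I^\op,\shc)$, except that (A) is imposed only on $I$-short triples. Then
\begin{equation}\label{eq:full}
\Fun(I^\op,\shc)\text{ is a full subcategory of }\shp(I),\qquad \Fun(M^\op,\shc)=\shp(M).
\end{equation}

Let $K\in\shp(I)$. For an $I$-short word $w$, set $K_w=K_{a_1}\otimes\dots\otimes K_{a_n}$. A \emph{contraction} is an isomorphism $\id\otimes\phi(a_i,a_{i+1})\otimes\id\colon K_w\to K_{w'}$, where $w'$ is obtained from $w$ by adding the letters $a_i$ and $a_{i+1}$. The next lemma is the usual general associative law.

\begin{lemma}\label{le:coh}
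Two chains of contractions and inverses of contractions, which pass only through $I$-short words and join the same two words, have the same composite.
\end{lemma}

\begin{proof}
Let $\mu_w\colon K_w\isoto K_{a_1+\dots+a_n}$ be obtained by contracting from left to right. Any contraction $m\colon K_w\to K_{w'}$ satisfies $\mu_{w'}m=\mu_w$. For $i=1$ this is the definition of $\mu_w$, and for $i>1$ it is (A) for the $I$-short triple $(a_1+\dots+a_{i-1},a_i,a_{i+1})$. Hence every chain from $w$ to $w''$ has composite $\mu_{w''}^{-1}\mu_w$.
\end{proof}

\subsection{Doubling}

Let $K\in\shp(I)$. For an $I$-short pair $(x,y)$, consider the transposition
\[
s(x,y)=\phi(y,x)^{-1}\phi(x,y)\colon K_x\otimes K_y\isoto K_y\otimes K_x.
\]
We define a presheaf $DK$ on $2I$, the \emph{double} of $K$, by $(DK)_{2x}=K_x\otimes K_x$, with restrictions $\rho\otimes\rho$. We endow it with $\phi^D_0=\phi_0\otimes\phi_0$ and
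\begin{equation}\label{eq:double}
\phi^D(2x,2y)=\bigl(\phi(x,y)\otimes\phi(x,y)\bigr)\,\bigl(\id\otimes s(x,y)\otimes\id\bigr).
\end{equation}

\begin{lemma}\label{le:double}
This construction is a functor $D\colon\shp(I)\to\shp(2I)$.
\end{lemma}

\begin{proof}
(i) Formula~\eqref{eq:double} involves only the $\phi$'s and their inverses. Hence (N) holds for $DK$, and a morphism $u$ of $\shp(I)$ gives a morphism $(Du)_{2x}=u_x\otimes u_x$. Axiom (U) for $K$ gives $s(0,x)(\phi_0\otimes\id)=\id\otimes\phi_0$ and $s(x,0)(\id\otimes\phi_0)=\phi_0\otimes\id$, whence (U) for $DK$.

\step{(ii)} Let us prove (A) for a $2I$-short triple $(2x,2y,2z)$. Write $s_i$ for the transposition of the factors $i$ and $i+1$ in a tensor product. Since $(x,y,z)$ is $I$-short, Lemma~\ref{le:coh} gives the identities, on $K_x\otimes K_y\otimes K_z$,
\begin{align*}
s(x+y,z)\,(\phi(x,y)\otimes\id)&=(\id\otimes\phi(x,y))\,s_1s_2,\\
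s(x,y+z)\,(\id\otimes\phi(y,z))&=(\phi(y,z)\otimes\id)\,s_2s_1.
\end{align*}
The two sides of (A) are defined on $K_x\otimes K_x\otimes K_y\otimes K_y\otimes K_z\otimes K_z$. Expand them by~\eqref{eq:double}. On the left-hand side, apply the first identity to the factors $3,4,5$. On the right-hand side, apply the second one to the factors $2,3,4$. With $\mu=\mu_{(x,y,z)}$, we find respectively
\[
(\mu\otimes\mu)\,s_3s_4s_2\qquad\text{and}\qquad(\mu\otimes\mu)\,s_3s_2s_4 .
\]
These are equal, because $s_2$ and $s_4$ act on disjoint factors.
\end{proof}

\begin{lemma}\label{le:theta}
For $K\in\shp(2I)$, the morphisms $\theta_{2x}=\phi(x,x)$ define an isomorphism $\theta\colon D(K|_I)\isoto K$ in $\shp(2I)$, functorial in $K$.
\end{lemma}

\begin{proof}
By (N), $\theta$ is an isomorphism of presheaves. It is functorial in $K$, and $\theta_0\phi_0^D=\phi_0$ by (U). Let $(2x,2y)$ be $2I$-short. The word $(x,x,y,y)$ is $2I$-short as well, since its partial sums lie in the convex hull of $0$, $2x$, $2y$, $2x+2y$. Therefore
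\[
\theta_{2x+2y}\,\phi^D(2x,2y)=\phi(2x,2y)\,(\theta_{2x}\otimes\theta_{2y})
\]
by Lemma~\ref{le:coh}, both sides being chains from $(x,x,y,y)$ to $(2x+2y)$.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{th:ext}
Let $\alpha>0$. The restriction functors
\[
\Fun(\R_{\geq0}^\op,\shc)\to\Fun([0,\alpha]^\op,\shc),\qquad
\Fun(\R^\op,\shc)\to\Fun([-\alpha,\alpha]^\op,\shc)
\]
are equivalences of categories.
\end{theorem}

\begin{proof}
Set $I=M\cap[-\alpha,\alpha]$. By~\eqref{eq:full}, it is enough to prove that $\shp(M)\to\shp(I)$ is an equivalence.

\step{(i)} The restriction $\shp(2I)\to\shp(I)$ is an equivalence, with quasi-inverse $D$. Indeed, Lemma~\ref{le:theta} gives $D(K|_I)\simeq K$ for $K\in\shp(2I)$. Applied to $\frac12I$, it also gives $(DK)|_I=D(K|_{\frac12I})\simeq K$ for $K\in\shp(I)$.

\step{(ii)} A morphism in $\shp(M)$ is the same thing as a compatible family of morphisms in the categories $\shp(2^nI)$, $n\geq0$. Hence $\shp(M)\to\shp(I)$ is fully faithful by (i).

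\step{(iii)} Let $K\in\shp(I)$. Replace $(DK)_a$ with $K_a$ for $a\in I$, transporting the structure along $\theta_a$. We obtain an object of $\shp(2I)$ whose restriction to $I$ is equal to $K$. By iterating, we get compatible objects of $\shp(2^nI)$ for all $n$. Their union is an object of $\shp(M)$ extending $K$, since each instance of an axiom involves only finitely many real numbers.
\end{proof}

\begin{remark}
We have only used that $I$ is convex and contains $0$. The same proof thus applies to any convex subset $I\ni0$ of an ordered real vector space, $M$ being the cone $\bigcup_n2^nI$.
\end{remark}

\section{The case of Riemannian manifolds}

\subsection{Sheaves and kernels}

Let $\cor$ be a commutative ring of finite global dimension. Our notations for sheaves are those of~\cite{KS90}, and $\RD=\RR\mathcal{H}om(\,\cdot\,,\cor)$. Composition of kernels is denoted by $\circ$. It makes $\Derb(\cor_{X\times X})$ a monoidal category whose unit is the constant sheaf $\cor_\Delta$ on the diagonal. We write $q_1,q_2$ for the projections to the two factors $X$.

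We use the following standard properties of the micro-support. They are valid for locally bounded complexes (see~\cite[\S\S5.1, 5.4]{KS90} and~\cite[\S1]{GKS12}).
\begin{itemize}
\item[(S1)] If $f(m)=0$ and $df(m)\notin\SSi(F)$, then $(\RR\Gamma_{\{f\geq0\}}F)_m\simeq0$. If $\SSi(F)$ lies in the zero-section, then $F$ is locally constant.
\item[(S2)] One has $\SSi(\RR f_*F)\subset f_\pi f_d^{-1}\SSi(F)$ if $f$ is proper on the support of $F$, and $\SSi(f^{-1}F)\subset f_df_\pi^{-1}\SSi(F)$ if $f$ is non-characteristic for $F$. Moreover $\SSi(\RD F)\subset-\SSi(F)$. Under the corresponding properness and non-characteristic conditions, $\SSi(L\circ L')$ is contained in the composition of the relations $\SSi(L)$ and $\SSi(L')$.
\item[(S3)] Let $F$ be a sheaf on $Y\times\R$ with $\SSi(F)\subset\{\tau\geq0\}$, where $(t;\tau)$ are the coordinates on $T^*\R$. Set $F_a=F|_{t=a}$ and let $\pi$ be the projection to $Y$. For $a\leq b$, the morphism $\RR\pi_*(F_{Y\times[a,b]})\to F_b$ is invertible. This gives the \emph{continuation morphism}
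\[
\rho_{a,b}\colon F_b\simeq\RR\pi_*(F_{Y\times[a,b]})\to F_a
\]
(see~\cite[Prop.~4.8]{GKS12}). These morphisms are transitive and functorial in $F$. By base change, they commute with composition by a kernel.
\end{itemize}

From now on, $X$ is a connected complete Riemannian manifold with distance $d$ and convexity radius $r_{\rm conv}>0$. Its injectivity radius $r\in\,]0,+\infty]$ satisfies $r\geq2r_{\rm conv}$ (see~\cite{Be76}). We fix $0<\alpha<r_{\rm conv}$. We denote by $B_a(x)$ and $B^\circ_a(x)$ the closed and open balls, and we set $\Delta_a=\{d\leq a\}$ and $\Delta_a^\circ=\{d<a\}$ in $X\times X$.

Let $\Phi_t$ be the Hamiltonian flow of $h(x;\xi)=-\|\xi\|_x$ on the complement $\dot T^*X$ of the zero-section. Its trajectories project to the geodesics of unit speed, so it is defined for all $t$. Set
\[
\Lambda=\bigl\{\bigl(\Phi_t(x;\xi),(x;-\xi),(t;\|\xi\|_x)\bigr);\ (x;\xi)\in\dot T^*X,\ t\in\R\bigr\}.
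\]
The kernel $K^h$ is defined by the following result.

\begin{theorem}[{\cite[Prop.~3.2, Th.~3.7]{GKS12}}]\label{th:GKS}
Up to isomorphism, there is a unique locally bounded complex $K=K^h$ on $X\times X\times\R$ such that $K_0\simeq\cor_\Delta$ and such that $\SSi(K)$ is contained in the union of $\Lambda$ and the zero-section. Both projections from its support to $X\times\R$ are proper. Each $K_a$ is invertible for $\circ$, its inverse $K_a^{-1}$ being the transpose of $\RR\mathcal{H}om(K_a,\omega_X\boxtimes\cor_X)$.
\end{theorem}

Note that a point $(x,y,t;\xi,\xi',\tau)$ of $\Lambda$ satisfies
\begin{equation}\label{eq:Lambda}
\tau>0,\qquad \xi\neq0,\qquad\xi'\neq0,\qquad d(x,y)=|t|\ \text{ if }|t|<r.
\end{equation}
Let $p$ be the projection $(x,y,t)\mapsto(x,t)$. Since $\xi'\neq0$ on $\Lambda$, the sheaf $\RR p_*K$ is locally constant by (S1) and (S2). Its restriction to $t=0$ is $\cor_X$. Hence
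\begin{equation}\label{eq:cons}
K\circ\cor_X\simeq\RR p_!K\simeq\RR p_*K\simeq\cor_{X\times\R}.
\end{equation}

\subsection{The kernel of the geodesic flow for small time}

In $J=X\times X\times\,]-r,r[$, consider the sets
\[
Z=\{d\leq t\},\quad N=\{-d\leq t<d\},\quad\Omega=\{t<-d\},\quad\Sigma=\Delta\times\{0\}.
\]
The first three form a partition of $J$, and $Z\cap\overline\Omega=\Sigma$. Set $F=\cor_\Omega\otimes q_2^{-1}\omega_X$.

A local orthonormal frame over $U\subset X$ and the exponential map identify $q_1^{-1}(U)\cap\{d<r\}$ with $U\times\{v\in\R^{\dim X};\|v\|<r\}$, the function $d$ becoming $\|v\|$. In such charts $\Omega$ is locally convex, so that $\RD\cor_{\overline\Omega}\simeq\cor_\Omega$ (see~\cite[Exe.~III.4]{KS90}). Also, $\RD\cor_\Sigma\otimes q_2^{-1}\omega_X[1]\simeq\cor_\Sigma$. The dual of the restriction $\cor_{\overline\Omega}\to\cor_\Sigma$ therefore gives a morphism $\cor_\Sigma\to F[1]$. As in~\cite[\S2.2]{PS23}, let $\psi$ be its composite with $\cor_Z\to\cor_\Sigma$, and define $K^d$ on $J$ by the distinguished triangle
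\[
F\to K^d\to\cor_Z\xrightarrow{\ \psi\ }F[1].
\]

\begin{proposition}\label{pro:small}
One has $K^h|_J\simeq K^d$.
\end{proposition}

\begin{proof}
We write $K$ for $K^h|_J$.

\step{(i)} \emph{$K$ is locally constant on $\Omega$, on $N$ and on $Z\cap\{t>0\}$.} By~\eqref{eq:Lambda}, this is true away from the cone $\{d=|t|\}$. Near a point of this cone with $t\neq0$, the cone is the smooth hypersurface $\{f=0\}$, where $f=t-d$ or $f=t+d$. The piece of the partition containing this point is then locally $\{f\geq0\}$.

The covector $-df$ has $\tau=-1$, so it is not in $\SSi(K)$. By (S1), $K\to\RR\Gamma_{\{f>0\}}K$ is an isomorphism on $\{f\geq0\}$. Since $K$ is constant on a small open half-ball $\{f>0\}$, it is constant on the corresponding half-ball $\{f\geq0\}$.

\step{(ii)} \emph{$K$ vanishes on $N$.} A point $(x,y,t)$ of $N$ has $x\neq y$. It is joined by a segment in $N$ to $(x,y,0)$, where the stalk of $K$ is zero.

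\step{(iii)} \emph{$K_{\{t\geq0\}}\simeq\cor_Z$ and $K_{\{t<0\}}\simeq F$.} For $t\geq0$, the restriction of $K$ to $p^{-1}(x,t)$ is locally constant on the closed ball $B_t(x)$ and is zero outside. By proper base change, $p^{-1}\RR p_*K\to K$ is thus an isomorphism on $Z$. Over $t<0$, the sheaf $K$ is zero outside $\Omega$ and is locally constant on $\Omega$, which $p$ fibers in open balls. So $K\to p^!\RR p_!K$ is an isomorphism on $\Omega$. In both cases we conclude by~\eqref{eq:cons}, since $p^!\cor_{X\times\R}\simeq q_2^{-1}\omega_X$.

\step{(iv)} The triangle $K_{\{t<0\}}\to K\to K_{\{t\geq0\}}\xrightarrow{+1}$ now reads
\begin{equation}\label{eq:dt}
F\to K\to\cor_Z\xrightarrow{\ \psi'\ }F[1],
\end{equation}
and it remains to compare $\psi'$ with $\psi$. Since $F$ is supported by $\overline\Omega$, we have
\begin{align*}
\Hom(\cor_Z,F[1])&\simeq\Hom(\cor_\Sigma,F[1])\simeq\Hom(\RD\cor_\Sigma,\RD\cor_{\overline\Omega})\\
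&\simeq\Hom(\cor_{\overline\Omega},\RD\RD\cor_\Sigma)\simeq\Hom(\cor_{\overline\Omega},\cor_\Sigma)\simeq\cor .
\end{align*}
Here $\psi$ corresponds to the restriction morphism, that is, to $1$. Hence $\psi'=c\,\psi$ with $c\in\cor$.

Apply $\RR p_*$ to~\eqref{eq:dt} and restrict to a line $\{x\}\times\,]-r,r[$. By~\eqref{eq:cons}, we get the triangle
\[
\cor_{]-r,0[}\to\cor_{]-r,r[}\to\cor_{[0,r[}\xrightarrow{\ \delta\ }\cor_{]-r,0[}[1].
\]
As $\RR\Gamma(]-r,r[\,;\cor_{]-r,0[})\simeq0$, the module $\Hom(\cor_{[0,r[},\cor_{]-r,0[}[1])$ is isomorphic to $\End(\cor_{]-r,0[})=\cor$ and is generated by $\delta$. But $\delta$ is divisible by $c$. So $c$ is a unit, and the cones of $\psi$ and $\psi'$ are isomorphic.
\end{proof}

\subsection{Comparison of the two kernels}

A \emph{bi-thickening kernel} is a monoidal presheaf on $\R$ with values in $(\Derb(\cor_{X\times X}),\circ)$. We call it \emph{metric} if, on $[0,\alpha]$, its underlying presheaf is isomorphic to $a\mapsto\cor_{\Delta_a}$ with the natural restrictions.

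In~\cite[\S2.1]{PS23} this isomorphism is asked to be monoidal, which makes no difference. Indeed, after multiplying it by a unit we may assume $\phi_0=\id$. Then (N) and (U) give $\rho_{0,a+b}\,\phi(a,b)=\rho_{0,a}\circ\rho_{0,b}$. This determines the isomorphism $\phi(a,b)$, because $\End(\cor_{\Delta_{a+b}})=\cor$.

To avoid checking diagrams one by one, we use~\eqref{eq:cons} once more. A \emph{pointed kernel} is a kernel $L$ together with an isomorphism $\varepsilon\colon L\circ\cor_X\isoto\cor_X$. A morphism $u\colon L\to L'$ is \emph{pointed} if $\varepsilon'\,(u\circ\cor_X)=\varepsilon$. The kernel $\cor_\Delta$ and the composition of two pointed kernels are naturally pointed, and pointed kernels form a monoidal category.

\begin{lemma}\label{le:pointed}
Let $L$ and $L'$ be pointed kernels. Any isomorphism $L\isoto L'$ becomes pointed after multiplication by a unit of $\cor$. If $\Hom(L,L')\simeq\cor$, there is at most one pointed morphism $L\to L'$.
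\end{lemma}

\begin{proof}
The map $u\mapsto\varepsilon'\,(u\circ\cor_X)\,\varepsilon^{-1}\in\End(\cor_X)=\cor$ is linear and sends isomorphisms to units. A linear map $\cor\to\cor$ which takes the value $1$ is injective.
\end{proof}

The lemma applies in particular to two isomorphic invertible kernels, since $\End(L)\simeq\End(\cor_\Delta)=\cor$ for $L$ invertible.

\begin{lemma}\label{le:exist}
The kernels $K_a=K^h_a$, with their continuation morphisms, underlie a metric bi-thickening kernel $\stK^h$.
\end{lemma}

\begin{proof}
(i) The group law follows from uniqueness, as in~\cite[\S3.1]{PS23}. Let $T_aK$ be the inverse image of $K$ by $t\mapsto t+a$. By (S2), the non-zero part of $\SSi(K_a^{-1})$ lies in the relation defined by $\Phi_{-a}$. Consider $K_a^{-1}\circ T_aK$ and $T_aK\circ K_a^{-1}$. The bound (S2) applies to them, by properness of the supports and by~\eqref{eq:Lambda}. Since $\Phi$ is a flow preserving $h$, both satisfy the conditions which characterize $K$ in Theorem~\ref{th:GKS}. Hence
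\begin{equation}\label{eq:group}
K_a\circ K\simeq T_aK\simeq K\circ K_a.
\end{equation}
In particular $K_a\simeq(K_{a/n})^{\circ n}$, which is bounded by Proposition~\ref{pro:small} for $n$ large. The same proposition gives $K\simeq\cor_Z$ over $0\leq t<r$. So on $[0,\alpha]$ the presheaf $a\mapsto K_a$ is $a\mapsto\cor_{\Delta_a}$.

\step{(ii)} The isomorphism~\eqref{eq:cons} makes each $K_a$ pointed, and $\phi_0\colon\cor_\Delta\isoto K_0$ is pointed. Let $\phi(a,b)\colon K_a\circ K_b\isoto K_{a+b}$ be the unique pointed isomorphism. Axioms (A) and (U) hold by Lemma~\ref{le:pointed}.

Since $\End(\cor_{X\times\R})=\cor$, each isomorphism in~\eqref{eq:group} may be multiplied by a unit so as to be pointed for all values of $t$ at once. At $t=b$ they are then $\phi(a,b)$ and $\phi(b,a)^{-1}$. By (S3), $\phi$ therefore commutes with the continuation morphisms in each variable. This is (N).
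\end{proof}

\begin{lemma}\label{le:unique}
Any two metric bi-thickening kernels $L$ and $L'$ are isomorphic.
\end{lemma}

\begin{proof}
Set $I=[-\alpha/2,\alpha/2]$ and let $a\leq b$ in $I$. The kernel $L_a$ is invertible, with inverse $L_{-a}$. By (N), $\rho_{a,b}$ is obtained by applying $L_a\circ$ to the restriction $\cor_{\Delta_{b-a}}\to\cor_\Delta$. It follows that $\Hom(L_b,L_a)\simeq\cor$. It also follows that $\rho_{a,b}\circ\cor_X$ is an isomorphism, since closed balls of radius $b-a$ are compact and contractible.

There is thus a unique way to point the $L_a$, $a\in I$, so that $\phi_0$ and the $\rho_{a,b}$ are pointed. Then $\phi(0,0)$ is pointed by (U). By (N), so is $\phi(a,0)$, and next $\phi(a,b)$ for $a,b,a+b\in I$. We point $L'$ in the same way.

We have $L_a\simeq L'_a$ for $a\geq0$ in $I$, hence for all $a\in I$ by taking inverses. Let $u_a\colon L_a\isoto L'_a$ be the pointed isomorphism. By Lemma~\ref{le:pointed}, the $u_a$ commute with $\rho$, $\phi$ and $\phi_0$. So $L|_I\simeq L'|_I$, and $L\simeq L'$ by Theorem~\ref{th:ext}.
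\end{proof}

In the terminology of~\cite[\S2.1]{PS23}, assertion (a) below means that the manifold $X$ is a \emph{good metric space}.

\begin{theorem}\label{th:comp}
Let $X$ be a connected complete Riemannian manifold with positive convexity radius, and let $0<\alpha<r_{\rm conv}$.
\begin{itemize}
\item[\rm(a)] Let $a,b\geq0$ with $a+b\leq\alpha$. Then each set $B_a(x)\cap B_b(y)$ is empty or contractible, both projections are proper on $\Delta_a$, and $\Delta_a\circ\Delta_b=\Delta_{a+b}$.
\item[\rm(b)] One has $K^h|_J\simeq K^d$. In particular, $K^h_a\simeq\cor_{\Delta_a}$ and $K^h_{-a}\simeq\cor_{\Delta_a^\circ}\otimes q_2^{-1}\omega_X$ for $0<a<r$.
\item[\rm(c)] There is a metric bi-thickening kernel $\stK^{\rm dist}$, unique up to isomorphism, and $\stK^{\rm dist}\simeq\stK^h$ as monoidal presheaves on $(\R,+)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) is classical, and we argue as in~\cite[\S3.2]{PS23}. The intersection of the two balls is geodesically convex and has diameter less than $r$. It therefore contracts to any of its points along minimizing geodesics. By the Hopf--Rinow theorem, closed bounded sets are compact, which gives properness, and any two points are joined by a minimizing geodesic. Cutting this geodesic gives $\Delta_{a+b}\subset\Delta_a\circ\Delta_b$. The other inclusion is the triangle inequality.

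\step{(b)} is Proposition~\ref{pro:small}.

\step{(c)} follows from Lemmas~\ref{le:exist} and~\ref{le:unique}.
\end{proof}

By Lemma~\ref{le:unique}, assertion (c) remains true for any other choice of isomorphisms $K^h_a\circ K^h_b\simeq K^h_{a+b}$ which makes the presheaf $a\mapsto K^h_a$ monoidal.

\begin{remark}
The auxiliary hypotheses verified in~\cite[\S3.2]{PS23} are recovered as well. The local convexity of $\Delta_a^\circ$ and of $\{d<t\}$ is visible in the charts used above. By (b), (S2) and~\eqref{eq:Lambda}, both components of a non-zero covector of $\SSi(\cor_{\Delta_a})$ are non-zero. Finally, taking the stalk of $K^h_a\circ K^h_{-a}\simeq\cor_\Delta$ at $(x,y)$ gives Guillermou's lemma:
\[
\RR\Gamma\bigl(X;\cor_{B_a(x)\cap B^\circ_a(y)}\bigr)\simeq0\quad\text{for }x\neq y.
\]
We obtain it for every $a>0$ below the injectivity radius, and not only below the convexity radius.
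\end{remark}

\begin{thebibliography}{CCGGO09}

\bibitem[Ar25]{Ar25} T.~Arai, \emph{Guillermou--Kashiwara--Schapira kernels of geodesic flows}, arXiv:2502.19978.

\bibitem[Be69]{Be69} J.~Beck, \emph{Distributive laws}, in: Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math.\ 80, Springer, 1969, 119--140.

\bibitem[Be76]{Be76} M.~Berger, \emph{Some relations between volume, injectivity radius, and convexity radius in Riemannian manifolds}, in: Differential Geometry and Relativity, Reidel, 1976, 33--42.

\bibitem[CCGGO09]{CCGGO09} F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc.\ 25th Symposium on Computational Geometry, ACM, 2009, 237--246.

\bibitem[GKS12]{GKS12} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math.\ J.\ 161 (2012), 201--245.

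\bibitem[JS93]{JS93} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv.\ Math.\ 102 (1993), 20--78.

\bibitem[Ka95]{Ka95} C.~Kassel, \emph{Quantum groups}, Graduate Texts in Math.\ 155, Springer, 1995.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der Math.\ Wiss.\ 292, Springer, 1990.

\bibitem[KS18]{KS18} M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf theory}, J.\ Appl.\ Comput.\ Topol.\ 2 (2018), 83--113.

\bibitem[MN26]{MN26} P.~K.~McFaddin and T.~Needham, \emph{Interleaving distances, monoidal actions and $2$-categories}, Algebr.\ Geom.\ Topol.\ 26 (2026), 227--281.

\bibitem[PS23]{PS23} F.~Petit and P.~Schapira, \emph{Thickening of the diagonal and interleaving distance}, Selecta Math.\ 29 (2023), no.~70; arXiv:2006.13150.

\bibitem[SMS18]{SMS18} V.~de Silva, E.~Munch and A.~Stefanou, \emph{Theory of interleavings on categories with a flow}, Theory Appl.\ Categ.\ 33 (2018), 583--607.

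\end{thebibliography}

\end{document}
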